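\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\newcommand{\rep}{\mathrm{rep}}

\begin{document}
\title{The product dimension of odd cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Call two words of length $d$ adjacent if they disagree in every position.
The product dimension of a graph is the least $d$ for which the graph is
induced by a set of such words. What is the product dimension of a cycle?
In 1980 Lov\'asz, Ne\v{s}et\v{r}il and Pultr answered this for even cycles,
and up to an additive error of $1$ for odd ones. Later work removed the
error except for cycles of length $2^s+1$ with $s$ odd. We settle this last
case, and conclude that for odd $n \geq 9$ the cycle of length $n$ has
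dimension exactly $\lceil \log_2 n \rceil$. This also determines the
representation number, in the sense of Erd\H{o}s and Evans, of every odd
cycle. The proof supplements the classical rank argument with a quadratic
form in characteristic two.
\end{abstract}

\section{Introduction}

Let $K_m^d$ be the graph whose vertices are the words of length $d$ over an
alphabet of size $m$, where two words are adjacent if they disagree in all
$d$ positions. The \emph{product dimension} $\dim G$ of a graph $G$, also
known as its Prague dimension, is the least $d$ such that $G$ is an induced
subgraph of $K_m^d$ for some $m$. It was introduced by Ne\v{s}et\v{r}il,
Pultr and R\"odl \cite{NP,NR}. Each position defines a proper coloring of
$G$, and any two non-adjacent vertices must receive the same color in one
of these colorings. In an odd cycle distinct vertices have distinct
neighborhoods, so an assignment of words with the correct adjacencies is
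automatically injective.

Lov\'asz, Ne\v{s}et\v{r}il and Pultr \cite{LNP} found the dimension of all
paths, and showed that $\dim C_n=\lceil \log_2(n-2)\rceil$ for even
$n \geq 6$. For odd $n$ they obtained
\begin{equation}
\label{e1}
\lceil \log_2(n-1)\rceil \leq \dim C_n \leq \lceil \log_2(n-1)\rceil+1,
\end{equation}
leaving the problem of deciding between the two values. K\v{r}ivka
\cite{Kr} proved that the smaller value is correct for many lengths. By the
work of Evans, Fricke, Maneri, McKee and Perkel \cite{EFMMP} (see also
\cite{EIN}), it is correct for every odd $n \geq 9$ for which $n-1$ is not a
power of $2$. This leaves the cycles of length $2^s+1$.

To see why these are difficult, recall the proof of the lower bound in
(\ref{e1}). Regard the symbols as elements of a field, and consider the
matrix with entries $\prod_{i=1}^d (u_i-v_i)$, where $u$ and $v$ range over
the words representing the cycle. Its rank is at most $2^d$. It is also a
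weighted adjacency matrix of $C_n$, and so its rank is at least $n-1$. For
even $d$ the matrix is symmetric. Its determinant is then twice the product
of the edge weights, and in characteristic zero we get $n \leq 2^d$. This
handles even $s$. For odd $d$, however, the matrix is alternating and of
odd order. It is therefore singular over every field, and its rank cannot
exclude $n=2^d+1$. To the best of our knowledge the lengths $2^s+1$ with
$s \geq 5$ odd, the first of which is $33$, have remained undecided. Here we
show that the larger value in (\ref{e1}) is correct for all of them, which
gives the following complete answer.

\begin{theo}
\label{t11}
For every odd $n \geq 5$ other than $7$,
$$
\dim C_n=\lceil \log_2 n \rceil .
$$
In addition, $\dim C_3=1$ and $\dim C_7=4$. In all cases the minimum is
attained over an alphabet of size $3$.
\end{theo}

The same lengths were left open in a related problem. The
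\emph{representation number} $\rep(G)$ is the least $r$ for which the
vertices of $G$ can be labelled by distinct residues modulo $r$, so that two
vertices are adjacent exactly when the difference of their labels is
coprime to $r$. Erd\H{o}s and Evans \cite{EE} proved that such an $r$ always
exists. The formula for odd cycles in \cite{EFMMP,EIN} excludes the lengths
$2^s+1$. Theorem \ref{t11} supplies the missing values.

\begin{coro}
\label{c12}
For every odd $n\geq 3$, $\rep(C_n)$ is the product of the first $\dim C_n$
odd primes. In particular, for every $s \geq 2$, $\rep(C_{2^s+1})$ is the
product of the first $s+1$ odd primes.
\end{coro}

The new part of Theorem \ref{t11} is the lower bound. It is the case $t=0$
of the following criterion, which adds an odd cycle to the triangular
configurations used in \cite{LNP}.

\begin{theo}
\label{t13}
Let $G$ contain an induced cycle $C$ of odd length $n$, and distinct
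vertices $x_1,\ldots,x_t,y_1,\ldots,y_t$ outside $C$, such that:
\begin{enumerate}
\item
No $x_i$ is adjacent to a vertex of $C$ or to any $x_j$.
\item
Each $x_i$ is adjacent to $y_i$, and is not adjacent to any $y_j$ with
$j<i$.
\end{enumerate}
If $G$ is an induced subgraph of $K_m^d$ and $d \geq 2$, then
$n+2t \leq 2^d$.
\end{theo}

As in \cite{LNP}, we attach to every word a vector of length $2^d$, namely
the list of coefficients of a product of $d$ linear factors. See \cite{Al}
for a version of this argument in exterior algebra, and \cite{AA} for one
with multilinear polynomials over a finite field. We prove that the vectors
of an odd cycle are linearly independent in characteristic two, although
their Gram matrix is singular. The additional information comes from a
quadratic form that vanishes on all these vectors. This form is known in
finite geometry, where it defines the invariant quadric of a Segre variety
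studied by Havlicek, Odehnal and Saniga \cite{HOS}.

Section 2 derives Corollary \ref{c12} from Theorem \ref{t11} and introduces
the quadratic form. Theorems \ref{t13} and \ref{t11} are proved in
Section 3. We include short proofs of the previously known cases of
Theorem \ref{t11}, so that none of the results cited above is needed.
Section 4 discusses unions of odd cycles and some questions that remain.

\section{Preliminaries}

We begin with the deduction of Corollary \ref{c12}. Put $d=\dim C_n$, and
suppose that $C_n$ is represented modulo $r$. If $r$ were even, the parity
of the labels would be a proper $2$-coloring of $C_n$. Thus $r$ is odd.
Replace each label by the word of its residues modulo the distinct prime
divisors of $r$. Two labels have a difference coprime to $r$ exactly when
these words are adjacent. Hence $r$ has at least $d$ distinct prime
divisors, and is at least the product of the first $d$ odd primes
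$p_1,\ldots,p_d$. Conversely, Theorem \ref{t11} represents $C_n$ by words
over $\{0,1,2\}$ of length $d$. Label the word $u$ by the residue modulo
$p_1\cdots p_d$ that is congruent to $u_i$ modulo $p_i$ for all $i$. As
every $p_i$ is at least $3$, this is a representation of $C_n$.

We turn to the algebraic tool. Let $F$ be a field of characteristic two, and
let $W$ be the space of vectors over $F$ indexed by the subsets of
$[d]=\{1,\ldots,d\}$, so that $\dim W=2^d$. Write
$\overline{S}=[d]\setminus S$. For a word $u \in F^d$ define
$\varphi(u)\in W$ by
$$
\varphi(u)_S=\prod_{i \in S}u_i .
$$
For $f,g \in W$ put
$$
B(f,g)=\sum_{S \subseteq [d]} f_S\, g_{\overline{S}},
\qquad
Q(f)=\sum_{S \subseteq [d],\ 1 \in S} f_S\, f_{\overline{S}} .
$$

\begin{lemma}
\label{l21}
Let $d \geq 2$.
\begin{enumerate}
\item
$B(\varphi(u),\varphi(v)) \neq 0$ if and only if the words $u$ and $v$ are
adjacent.
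\item
For any words $u^1,\ldots,u^N \in F^d$ and any $c_1,\ldots,c_N \in F$,
$$
Q\Big(\sum_{j=1}^N c_j\varphi(u^j)\Big)
=\sum_{1 \leq i<j \leq N} c_ic_j\,B(\varphi(u^i),\varphi(u^j)).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Expanding the product shows that
$B(\varphi(u),\varphi(v))=\prod_{i=1}^d(u_i+v_i)$. In characteristic two a
factor $u_i+v_i$ is zero exactly when $u_i=v_i$, which gives the first part.

Exactly one of the sets $S,\overline{S}$ contains $1$. Therefore
$$
Q(f+g)=Q(f)+Q(g)+B(f,g),
$$
and clearly $Q(cf)=c^2Q(f)$. The second part thus follows once we know that
$Q(\varphi(u))=0$ for every word $u$. Each of the $2^{d-1}$ terms of
$Q(\varphi(u))$ equals $u_1u_2\cdots u_d$. Since $d \geq 2$, the number of
terms is even and their sum is $0$.
\end{proof}

\section{Odd cycles}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem \ref{t13}]
Choose a field $F$ of characteristic two with at least $m$ elements, and
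identify the vertices of $G$ with words in $F^d$. Let $v_j$, $j \in Z_n$,
be the vertices of $C$ in cyclic order. We show that the $n+2t$ vectors
$\varphi(v_j),\varphi(x_i),\varphi(y_i)$ are linearly independent, which
suffices as $\dim W=2^d$. Suppose that
\begin{equation}
\label{e2}
\sum_{j \in Z_n} c_j\varphi(v_j)+\sum_{i=1}^t \alpha_i\varphi(x_i)
+\sum_{i=1}^t \beta_i\varphi(y_i)=0 .
\end{equation}

Apply $B(\varphi(x_i),\cdot)$ to (\ref{e2}). By the assumptions and the
first part of Lemma \ref{l21}, the result is a linear equation in
$\beta_i,\ldots,\beta_t$ alone, in which the coefficient of $\beta_i$ is
nonzero. Taking $i=t,t-1,\ldots,1$ we see that all $\beta_i$ vanish. The only
edges among the vertices that remain in (\ref{e2}) are those of $C$.

Put $b_j=B(\varphi(v_j),\varphi(v_{j+1}))$, and note that $b_j\neq 0$.
Applying $B(\varphi(v_j),\cdot)$ to (\ref{e2}) gives
\begin{equation}
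\label{e3}
c_{j-1}b_{j-1}=c_{j+1}b_j \qquad \mbox{for all } j \in Z_n .
\end{equation}
Multiplying by $c_j$ we get $c_{j-1}c_jb_{j-1}=c_jc_{j+1}b_j$. Hence the
products $c_jc_{j+1}b_j$ have a common value $w$. Now apply $Q$ to
(\ref{e2}). By Lemma \ref{l21}, and since $n$ is odd,
$$
0=\sum_{j \in Z_n} c_jc_{j+1}b_j=nw=w .
$$
It follows that some $c_j$ is zero. By (\ref{e3}), $c_{j}=0$ implies
$c_{j+2}=0$, and as $2$ generates $Z_n$, all the $c_j$ are zero.

We are left with $\sum_i\alpha_i\varphi(x_i)=0$. Applying
$B(\varphi(y_i),\cdot)$ gives a linear equation in
$\alpha_1,\ldots,\alpha_i$ in which the coefficient of $\alpha_i$ is nonzero.
Taking $i=1,2,\ldots,t$ shows that all $\alpha_i$ vanish as well.
\end{proof}

Graphs of dimension $1$ are complete. Theorem \ref{t13} therefore gives
$\dim C_n \geq \lceil \log_2 n\rceil$ for every odd $n \geq 5$. In
particular $\dim C_{2^s+1} \geq s+1$ for all $s \geq 2$.

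\subsection{The construction}

Throughout this subsection the alphabet is $\{0,1,2\}$. The argument is a
variant of the doubling construction for paths in \cite{LNP}.

A \emph{track} of length $\ell \geq 1$ and dimension $d$ is a sequence
$w_0,\ldots,w_\ell$ of words of length $d$, not necessarily distinct, with
the following property: whenever $i-j$ is odd, $w_i$ and $w_j$ are adjacent
if and only if $|i-j|=1$. The track is \emph{closed} if $w_0=w_\ell$, and
\emph{almost closed} if $w_0$ and $w_\ell$ disagree in exactly one position.

\begin{lemma}
\label{l31}
If there is a closed track of odd length $n \geq 3$ and dimension $d$, then
$C_n$ is an induced subgraph of $K_3^{d+1}$.
\end{lemma}

\begin{proof}
Append the symbol $2$ to $w_0$, and append $i \bmod 2$ to $w_i$ for
$1 \leq i \leq n-1$. Let $1 \leq i<j \leq n-1$. If $j-i$ is even, the new
words agree in the last position. If $j-i$ is odd they disagree there, and
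so they are adjacent exactly when $j=i+1$. The extension of $w_0$ is adjacent
to that of $w_j$ exactly when $w_0$ is adjacent to $w_j$. For odd $j$ this
means that $j=1$. For even $j$, using $w_0=w_n$, it means that $j=n-1$.
\end{proof}

Tracks can be \emph{glued} as follows. Let $a,b \geq 1$, and let
$w_0,\ldots,w_a$ and $w_a,\ldots,w_{a+b}$ be tracks of dimension $d$. Append
to $w_i$ the symbol
$$
\begin{cases}
i \bmod 2 & \mbox{if } i<a,\\
2 & \mbox{if } i=a,\\
(i+1) \bmod 2 & \mbox{if } i>a.
\end{cases}
$$
Consider $i<j$ with $j-i$ odd. If $i<a<j$, the two new symbols are equal, so
the extended words are not adjacent. Otherwise the new symbols are
different and both words lie on one of the given tracks. We thus obtain a
track of length $a+b$ and dimension $d+1$. Its two ends agree in the new
position if and only if $a+b$ is odd.

\begin{lemma}
\label{l32}
Suppose that there are almost closed tracks of lengths $a$ and $b$ and
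dimension $d$. Then there is an almost closed track of length $a+b$ and
dimension $d+1$. If $a+b$ is odd, there is also a closed one.
\end{lemma}

\begin{proof}
Permuting the positions, or the symbols in any one position, maps tracks to
tracks. We may therefore assume that the first track runs from $00\cdots0$
to $10\cdots0$. We may also let the second start at $10\cdots0$ and end at
either $00\cdots0$ or $20\cdots0$, as we please. With the first choice,
gluing gives an almost closed track if $a+b$ is even, and a closed track if
$a+b$ is odd. With the second choice it gives an almost closed track if
$a+b$ is odd.
\end{proof}

\begin{lemma}
\label{l33}
For all $d \geq 2$ and $2 \leq \ell \leq 2^{d+1}$ there is an almost closed
track of length $\ell$ and dimension $d$.
\end{lemma}

\begin{proof}
For $\ell=2$ and $\ell=3$, and any $d \geq 2$, take
$$
00\cdots0,\ \ 11\cdots1,\ \ 20\cdots0
\qquad \mbox{and} \qquad
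00\cdots0,\ \ 11\cdots1,\ \ 22\cdots2,\ \ 10\cdots0 .
$$
For $\ell \geq 4$ we use induction on $d$. The initial segments of the
sequence $0,1,2,0,1$ are tracks of dimension $1$. Those of lengths $1$, $2$
and $4$ are almost closed, and the one of length $3$ is closed. Lemma
\ref{l32} now gives almost closed tracks of dimension $2$ and lengths
$2+2$, $1+4$, $2+4$ and $4+4$. Gluing $0,1,2,0$ to $0,1,2,0,1$ gives one of
length $7$. This proves the case $d=2$. If $d \geq 3$ and
$4 \leq \ell \leq 2^{d+1}$, both $\lfloor \ell/2\rfloor$ and
$\lceil \ell/2 \rceil$ lie between $2$ and $2^d$, and the assertion follows
from Lemma \ref{l32} and the induction hypothesis.
\end{proof}

We can now prove the upper bounds in Theorem \ref{t11}. Let $D \geq 4$ and
let $n$ be odd with $5 \leq n<2^D$. By Lemma \ref{l33} there are almost
closed tracks of dimension $D-2$ and lengths $(n-1)/2$ and $(n+1)/2$. Lemma
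\ref{l32} gives a closed track of length $n$ and dimension $D-1$, and by
Lemma \ref{l31}, $C_n$ is an induced subgraph of $K_3^D$. Taking
$D=\lceil \log_2 n\rceil$ covers all odd $n \geq 9$, and taking $D=4$ covers
$n=7$. Finally, $C_3=K_3^1$, and the words
$$
002,\quad 121,\quad 010,\quad 201,\quad 110
$$
induce a $5$-cycle in $K_3^3$.

\subsection{The cycle of length seven}

To complete the proof of Theorem \ref{t11} it remains to show that
$\dim C_7>3$. Let the vertex set be $Z_7$. The non-adjacent pairs are the
seven \emph{short} pairs $S_i=\{i,i+2\}$ and the seven \emph{long} pairs
$L_i=\{i,i+3\}$. We check that three proper colorings cannot make all $14$
of them monochromatic.

The largest independent sets are the triples $T_t=\{t,t+2,t+4\}$. The
non-adjacent pairs outside $T_0$ are $13$, $15$, $16$, $35$ and $36$. Hence
the monochromatic pairs of a coloring that has a class of size $3$ are
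contained in one of the following sets.
$$
\begin{array}{c|l|l|l}
 & \mbox{color classes} & i \mbox{ with } S_i \mbox{ covered}
 & i \mbox{ with } L_i \mbox{ covered}\\ \hline
X_t & T_t,\ T_{t+1} & t,\ t+1,\ t+2,\ t+3 & t+4,\ t+5\\
Y_t & T_t,\ L_{t+3},\ L_{t+5} & t,\ t+2 & t+3,\ t+4,\ t+5\\
Z_t & T_t,\ S_{t+3},\ S_{t+6} & t,\ t+2,\ t+3,\ t+6 & t+4
\end{array}
$$
Any other coloring covers at most three pairs, which are disjoint. We call it
a coloring of type $M$. The sets of types $X$, $Y$ and $Z$ have sizes $6$,
$5$ and $5$. Since we need $14$ pairs in total, including seven short and
seven long ones, the only possible combinations of types are $XXM$, $XYM$,
$XYY$, $XXY$ and $YYZ$. In each case we use the rotational symmetry.

\begin{itemize}
\item
$XXM$. The last coloring must cover three long pairs, so the first two cover
all short pairs. They are thus $X_0$ and $X_3$. The remaining pairs $L_3$ and
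$L_6$ are not disjoint.
\item
$XYM$. No pair can be covered twice, so we have $X_0$ and $Y_4$. Again $L_3$
and $L_6$ remain.
\item
$XYY$. Given $X_0$, the pairs $S_4,S_5,S_6$ force $Y_4$ together with $Y_3$ or
$Y_5$. The first choice misses $L_3$ and the second misses $L_6$.
\item
$XXY$. No long pair can be covered twice, so we have $Y_0$, $X_2$ and $X_4$.
These miss $S_1$.
\item
$YYZ$. For the same reason we have $Y_0$, $Y_3$ and $Z_5$. These miss $S_6$.
\end{itemize}
This completes the proof of Theorem \ref{t11}. \hfill $\Box$

\section{Concluding remarks and open problems}

Theorem \ref{t11} and the construction above describe the induced odd cycles
in a product of complete graphs. For $m \geq 3$ and $d \geq 4$ their lengths
in $K_m^d$ are exactly $3,5,\ldots,2^d-1$. In contrast, by \cite{LNP} the
longest induced even cycle has length $2^d+2$. The assumption $d \geq 2$ in
Theorem \ref{t13} cannot be dropped, as the triangle shows. Indeed, $d=1$ is
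the only case in which $Q$ does not vanish on all the vectors $\varphi(u)$.

For a single odd cycle the bound $n \leq 2^d$ holds regardless of the parity
of $d$. For several cycles our bounds depend on this parity.

\begin{prop}
\label{p41}
Suppose that a disjoint union of $k \geq 1$ odd cycles, with $N$ vertices in
total, is an induced subgraph of $K_m^d$, where $d \geq 2$. Then
$N \leq 2^d+k-1$. If $d$ is even, then $N \leq 2^d$.
\end{prop}

\begin{proof}
Work in characteristic two, and let $R$ be the space of linear relations
among the $N$ vectors $\varphi(v)$. A relation satisfies (\ref{e3}) on each
cycle. It is therefore determined by its coefficients at $k$ fixed vertices,
one on each cycle, and $\dim R \leq k$. If equality held, there would be a
nonzero relation vanishing at $k-1$ of these vertices, and hence supported on
a single cycle. This is impossible by the proof of Theorem \ref{t13}. Thus
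$2^d \geq N-\dim R \geq N-k+1$.

For even $d$, take the symbols to be rational numbers. The matrix with
entries $\prod_i(u_i-v_i)$ has rank at most $2^d$. It is symmetric and block
diagonal, and the determinant of each block is twice the product of the
weights on the edges of the corresponding cycle. Hence its rank is $N$.
\end{proof}

It would be interesting to know whether the dependence on the parity is
real. Is there an odd $d \geq 3$ for which some disjoint union of odd cycles
with more than $2^d$ vertices has dimension $d$? More generally, we do not
know the exact product dimension of all $2$-regular graphs, even those
consisting of just two odd cycles.

\end{document}
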